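\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\un}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\FPdim}{\operatorname{FPdim}}

\begin{document}

\title[Powers of braidings]{Powers of braidings and fusion categories of odd square-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a braided fusion category has odd square-free Frobenius-Perron dimension $N$, then the $N$-th power of its braiding is a symmetry. By Deligne's theorem, the category is therefore the representation category of a finite group. This gives a short proof of a theorem of Brugui\`eres and Natale, which needs no Hopf algebras, no group cohomology and no group actions on categories.
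\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. A fusion category over $\kk$ is a semisimple rigid monoidal $\kk$-linear category with finite dimensional Hom spaces, a simple unit object, and finitely many simple objects up to isomorphism. The basic example is the category $\rep\Gamma$ of representations of a finite group $\Gamma$. It admits a \emph{symmetry}, that is, a braiding whose square is the identity. By a theorem of Deligne, it is the only kind of fusion category that does.

Given a braiding $c$ and an odd integer $N=2r+1\geq 1$, the \emph{$N$-th power} of $c$ is the natural isomorphism obtained by braiding $N$ times:
\[
c^{(N)}_{X,Y}=c_{X,Y}\,(c_{Y,X}\,c_{X,Y})^{r}\colon X\otimes Y\longrightarrow Y\otimes X .
\]
In general it is not a braiding. We prove the following result.

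\begin{theorem}\label{main}
Let $\C$ be a fusion category over $\kk$ with a braiding $c$, and suppose that $N=\FPdim\C$ is an odd square-free integer. Then:
\begin{enumerate}
\item $c^{(N)}$ is a symmetry of $\C$;
\item $\C$ is equivalent, as a fusion category, to $\rep\Gamma$ for a group $\Gamma$ of order $N$.
\end{enumerate}
\end{theorem}

Part (2) is the classification theorem of Brugui\`eres and Natale \cite[Theorem 0.1]{BN}. Their statement has $\dim\C$ in place of $\FPdim\C$, but their proof concerns the Frobenius-Perron dimension, and this is the necessary reading: for the global dimension the statement is false (Remark~\ref{global}).

The proof begins as in \cite{BN}, by observing that $\C$ has a modularization $F\colon\C\to\D$ and that $\D$ is pointed. What is simplified is the return from $\D$ to $\C$. In $\D$, the $N$-th power of the braiding is a symmetry by a scalar computation. Since $F$ is braided and faithful, the same is true in $\C$.

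In \cite{BN} this return is made by trivializing the associator of $\D$ cohomologically, realizing $\C$ as the category of modules over a quasitriangular Hopf algebra, and invoking Natale's classification of such Hopf algebras in odd square-free dimension \cite{Na}. That classification has since been extended to even square-free dimension \cite{BYZ}. Burciu and Dong \cite{BD} have given a proof without Hopf algebras. They write $\C$ as an equivariantization $\D^G$, bring the action of $G$ to a normal form, and construct $\Gamma$ as a group extension from the $2$-cocycle of the action. Their method describes $\Gamma$ and applies to further dimensions, which we do not consider.

The closest earlier argument is due to Burciu \cite{Bu}. He considers a finite group $G$ acting by braided autoequivalences on a pointed braided category $\D$ whose monodromy has odd order. He rescales the braiding of $\D$ into a symmetry, passes it to $\D^G$, and applies Deligne's theorem; see also the remark on changing the braiding in \cite[Section 3]{BD}. Together with the equivalence $\C\simeq\D^G$, this also yields Part (2). The rescaling and the final use of Deligne's theorem are thus not new. Our contribution is the observation that the rescaled braiding is a \emph{power} of the given one. It is therefore defined on $\C$ from the outset, and nothing has to be descended. The action of $G$, the category $\D^G$ and the theorem $\C\simeq\D^G$ all drop out of the proof, and one obtains the explicit formula of Part (1).

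Powers of braidings have appeared elsewhere. When the monodromy has order dividing $N$, the isomorphism $c^{(N)}$ is an analogue of Drinfeld's unitarized $R$-matrix $R(R_{21}R)^{-1/2}$ \cite{Dr1}. Odd powers also occur in his definition of the Grothendieck-Teichm\"uller group \cite{Dr2}. Braidings whose monodromies commute, as they do here, are studied in \cite{PSV}.

Section~\ref{prelim} fixes notation and states the four general results that we quote. Section~\ref{powers} contains two elementary lemmas on powers of braidings. Theorem~\ref{main} is proved in Section~\ref{sqfree}.

\section{Braided fusion categories}\label{prelim}

\subsection{Conventions}
We suppress associativity constraints. A \emph{tensor functor} between fusion categories is a $\kk$-linear strong monoidal functor. Such a functor is faithful, because the categories are semisimple and $\un$ is a summand of $X\otimes X^*$ for every $X\neq 0$.

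The \emph{monodromy} of a braiding $c$ is $m_{X,Y}=c_{Y,X}\,c_{X,Y}$. The objects $X$ such that $m_{X,Y}=\id$ for all $Y$ are called \emph{transparent}; they form a symmetric fusion subcategory. A braided fusion category is \emph{non-degenerate} if $\un$ is its only transparent simple object.

A natural isomorphism $s_{X,Y}\colon X\otimes Y\to Y\otimes X$ is a symmetry if and only if, for all objects $X$, $Y$, $Z$,
\begin{align}
s_{Y,X}\,s_{X,Y}&=\id_{X\otimes Y},\label{inv}\\
s_{X,Y\otimes Z}&=(\id_Y\otimes s_{X,Z})(s_{X,Y}\otimes\id_Z).\label{hex}
\end{align}
Indeed, the other hexagon axiom follows by inverting \eqref{hex} and using \eqref{inv}.

We write $d_X$ for the Frobenius-Perron dimension of an object $X$ of a fusion category $\C$, and $\Lambda_\C$ for the set of isomorphism classes of simple objects, so that $\FPdim\C=\sum_{X\in\Lambda_\C}d_X^2$. The numbers $d_X$ are algebraic integers, and $[X]\mapsto d_X$ is a ring homomorphism $K_0(\C)\to\mathbb R$. The regular element $\rho=\sum_{X\in\Lambda_\C}d_X[X]$ of $K_0(\C)\otimes\mathbb R$ satisfies $[Y]\rho=d_Y\rho$ for every object $Y$. A simple object $X$ is invertible if and only if $d_X=1$, and $\C$ is \emph{pointed} if this holds for all simple $X$. See \cite[Section 8]{ENO}.

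\subsection{Classical results}
The following four results hold over any algebraically closed field of characteristic zero, and are collected in \cite[Section 2]{ENO2}. All four also underlie the proof in \cite{BN}.

\begin{theorem}[Deligne \cite{De}]\label{deligne}
Every symmetric fusion category is equivalent, as such, to $\rep(G,z)$ for some finite group $G$ and some central element $z\in G$ with $z^2=1$.
\end{theorem}

Here $\rep(G,z)$ is the fusion category $\rep G$, of dimension $|G|$, endowed with the sign-rule symmetry for the parity defined by $z$. If $|G|$ is odd, then $z=1$ and this is the usual symmetry.

\begin{theorem}[{\cite[Proposition 8.15]{ENO}}]\label{lagrange}
If $\T$ is a fusion subcategory of a fusion category $\C$, then $\FPdim\C/\FPdim\T$ is an algebraic integer.
\end{theorem}

\begin{theorem}[Modularization \cite{Br,Mu}]\label{modul}
Let $\C$ be a braided fusion category whose subcategory of transparent objects is equivalent to $\rep G$ with its usual symmetry. Then there is a braided tensor functor from $\C$ to a non-degenerate braided fusion category $\D$ with $\FPdim\D=\FPdim\C/|G|$.
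\end{theorem}

This is the free module functor for the algebra of functions on $G$; see also \cite[Section 4]{DGNO} and \cite[Section 2.6 and Remark 2.3]{ENO2}.

\begin{theorem}[{\cite[Lemma 1.2]{EG}, \cite[Theorem 2.11(i)]{ENO2}}]\label{divis}
Let $\D$ be a non-degenerate braided fusion category such that $n=\FPdim\D$ is an integer. Then $d_X^2$ is an integer dividing $n$ for every simple object $X$.
\end{theorem}

The divisibility comes from the orthogonality of the $S$-matrix for the canonical spherical structure: one has $n/d_X^2=\sum_{Y\in\Lambda_\D}(S_{X,Y}/d_X)(S_{X,Y^*}/d_X)$, and each factor is an eigenvalue of an integer matrix.

\section{Odd powers of a braiding}\label{powers}

In this section $N=2r+1$ is an odd positive integer, and we write $s=c^{(N)}$ in whichever braided category is at hand.

\begin{lemma}\label{reflect}
Let $F\colon\C\to\D$ be a faithful braided strong monoidal functor. If $s$ is a symmetry of $\D$, then $s$ is a symmetry of $\C$.
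\end{lemma}

\begin{proof}
Let $J_{X,Y}\colon FX\otimes FY\to F(X\otimes Y)$ be the monoidal structure of $F$. Since $F$ is braided, $F(c_{X,Y})J_{X,Y}=J_{Y,X}\,c_{FX,FY}$. Applying this $N$ times gives
\[
F(s_{X,Y})\,J_{X,Y}=J_{Y,X}\,s_{FX,FY}.
\]
As $s$ and $J$ are natural, it follows that $F$ takes each side of \eqref{inv} and \eqref{hex} to the corresponding side for the objects $FX$, $FY$, $FZ$, once sources and targets are identified by means of $J$. The identities hold in $\D$ and $F$ is faithful, so they hold in $\C$.
\end{proof}

\begin{lemma}\label{scalar}
Let $\D$ be a pointed braided fusion category whose dimension divides $N$. Then $s$ is a symmetry of $\D$.
\end{lemma}

\begin{proof}
By naturality, it suffices to check \eqref{inv} and \eqref{hex} for simple objects $X$, $Y$, $Z$. The tensor product makes $\Lambda_\D$ a group of order $\FPdim\D$. In particular $X\otimes Y$ is simple, so $m_{X,Y}$ is a scalar $b(X,Y)\in\kk^\times$, and
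\[
s_{X,Y}=b(X,Y)^r\,c_{X,Y}.
\]
The two hexagon axioms for $c$ give
\[
m_{X,Y\otimes Z}=(c_{Y,X}\otimes\id_Z)(\id_Y\otimes m_{X,Z})(c_{X,Y}\otimes\id_Z),
\]
whence $b(X,Y\otimes Z)=b(X,Y)\,b(X,Z)$. Thus \eqref{hex} is the hexagon axiom for $c$, multiplied on both sides by $b(X,Y)^r\,b(X,Z)^r$. Moreover $b(X,-)$ is a character of a group whose order divides $N$. Hence $s_{Y,X}\,s_{X,Y}=m_{X,Y}^N=b(X,Y)^N\id=\id$, which is \eqref{inv}.
\end{proof}

\section{Categories of odd square-free dimension}\label{sqfree}

\subsection{The non-degenerate case}
The next lemma is known; compare the last section of \cite{BN}. Its proof includes the fact that a category of odd dimension has objects of integer dimension, which goes back to \cite{GN}.

\begin{lemma}\label{pointed}
A non-degenerate braided fusion category $\D$ whose Frobenius-Perron dimension $n$ is an odd square-free integer is pointed.
\end{lemma}

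\begin{proof}
By Theorem~\ref{divis}, $d_X^2$ is an integer dividing $n$ for every $X\in\Lambda_\D$. Since $n$ is square-free, it is enough to show that each $d_X$ is rational.

Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Then $\sigma(d_X)=\pm d_X$ for $X\in\Lambda_\D$, and $[X]\mapsto\sigma(d_X)$ extends to a homomorphism of $\mathbb R$-algebras $\varphi\colon K_0(\D)\otimes\mathbb R\to\mathbb R$. Its value on the regular element,
\[
\varphi(\rho)=\sum_{X\in\Lambda_\D}\pm\, d_X^2,
\]
is an integer congruent to $n$ modulo $2$, so it is not zero. Applying $\varphi$ to the identity $[X]\rho=d_X\rho$ now gives $\sigma(d_X)=d_X$. As $\sigma$ was arbitrary, $d_X$ is rational.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\T\subset\C$ be the subcategory of transparent objects. By Theorem~\ref{deligne}, $\T\simeq\rep(G,z)$, and by Theorem~\ref{lagrange}, $|G|$ divides $N$. So $|G|$ is odd and $z=1$. Theorem~\ref{modul} provides a braided tensor functor $F\colon\C\to\D$, where $\D$ is non-degenerate of dimension $N/|G|$.

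This dimension is odd and square-free, so $\D$ is pointed by Lemma~\ref{pointed}. By Lemma~\ref{scalar}, the $N$-th power of the braiding of $\D$ is a symmetry. By Lemma~\ref{reflect}, $c^{(N)}$ is then a symmetry of $\C$. This is Part (1).

Theorem~\ref{deligne}, applied to the symmetric fusion category $(\C,c^{(N)})$, gives a finite group $\Gamma$ and an equivalence of fusion categories $\C\simeq\rep\Gamma$. Comparing dimensions, $|\Gamma|=N$. This is Part (2). \qed

\subsection{The hypotheses}

\begin{remark}\label{global}
The Frobenius-Perron dimension cannot be replaced by the global dimension in Theorem~\ref{main}. The Fibonacci category and its Galois conjugate are braided, with global dimensions $(5+\sqrt5)/2$ and $(5-\sqrt5)/2$. Their Deligne product is a braided fusion category of global dimension $5$; see \cite[Example 5.1.2]{Os}. It has an object of Frobenius-Perron dimension $(1+\sqrt5)/2$, so it is not of the form $\rep\Gamma$.

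The two dimensions agree whenever $\FPdim\C$ is an integer \cite[Proposition 8.24]{ENO}, and in particular whenever $\C\simeq\rep\Gamma$. Theorem~\ref{main} therefore covers every case in which the statement for the global dimension is true.
\end{remark}

\begin{remark}
Oddness cannot be dropped. The semion category is braided of dimension $2$, and its associator is cohomologically non-trivial, so it is not equivalent to $\rep\mathbb Z_2$. Its non-trivial simple object has monodromy $-1$ with itself, and no odd power of its braiding is a symmetry.
\end{remark}

\end{document}
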